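\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\title{On the Schur Expansions of Anti-Markov Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bergeron's conjecture that the $(q,t)$-anti-Markov polynomials are
Schur positive and have log-concave coefficients. Both statements follow from a
stronger one: the Schur coefficients are themselves positive and strictly
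log-concave. We show that this stronger property is preserved by products of
symmetric polynomials in two variables, and we verify it for the real factors
of an anti-Markov polynomial by locating zeros along the Christoffel tree. We
also determine which anti-Markov polynomials are positive in the elementary
basis and which are real-rooted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Markov numbers} $1,2,5,13,29,34,\dots$ are the entries of the positive
integer solutions of $X^2+Y^2+Z^2=3XYZ$. They are generated from $(1,1,1)$ by
mutation, and they are indexed by \emph{Christoffel words}, the lattice paths
that best approximate a line segment from below \cite{Aig,BLRS}. Several
polynomial deformations of these numbers are now known, and the shape of their
coefficient sequences is a recurring question. The mutation rule involves either
a subtraction or a division, so inequalities between coefficients do not pass
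directly from one Markov triple to the next.

Evans, Jouteur, Morier-Genoud, and Ovsienko \cite{EJMO} lifted each Markov
triple to a triple of Laurent polynomials, the \emph{$q$-Markov numbers}, which
are invariant under $q\mapsto q^{-1}$. Closely related polynomials were
described by Kantarc{\i} O\u{g}uz \cite{KO} in terms of rank polynomials of
posets. In 2026, Bergeron \cite{Ber} homogenized the $q$-Markov numbers to
symmetric polynomials in two variables $q,t$. He then applied a sign involution
to obtain the \emph{$(q,t)$-anti-Markov polynomials}. On the basis of
computation, he conjectured that these are Schur positive and that their
coefficients are log-concave \cite[Conjecture 12.1]{Ber}.

We prove this conjecture in a stronger form, showing that the Schur coefficients
are positive and strictly log-concave. The main tool is a product theorem for
Schur expansions. It is the counterpart, for tensor products of
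$\SL_2$-representations, of Hoggar's theorem \cite{Hog} that convolution
preserves log-concavity. It yields a criterion in terms of zeros, analogous to
the sector criterion for ordinary log-concavity \cite{Sta}. To apply the
criterion we use a growth argument of the kind introduced by Bowditch
\cite{Bow} for complex Markov triples. Finally, we show that the two usual
explanations of such inequalities do not apply here. Positivity in the
elementary basis holds only on the Pell branch of the Markov tree, and
real-rootedness holds only for the Markov numbers $1$, $2$, and $5$.

Section~\ref{sec: results} gives the definitions and states the results, and
Section~\ref{sec: prelims} collects some elementary facts. The product theorem
is proved in Section~\ref{sec: products} and the conjecture in
Section~\ref{sec: zeros}. The elementary basis is treated in
Section~\ref{sec: elementary}, and Section~\ref{sec: further} lists questions
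that our methods leave open.

\section{Statement of Results}\label{sec: results}

The \emph{Christoffel tree} is the binary tree of pairs of words on $\{E,N\}$
with root $(E,N)$, in which the children of $(u,v)$ are $(u,uv)$ and $(uv,v)$.
The Christoffel words are $E$, $N$, and the products $uv$ over all vertices
$(u,v)$. Each pair of coprime non-negative integers occurs exactly once as the
pair $(|w|_E,|w|_N)$ of letter counts of a word $w$ in this list \cite{BLRS}.

\begin{defn}\label{defn: m}
Define $m_w\in\Z[k]$ for each Christoffel word $w$ by $m_E=m_N=1$,
$m_{EN}=k-1$, and
\begin{equation}\label{eqn: recurrence}
m_{uuv}=k\,m_u\,m_{uv}-m_v\,,\qquad m_{uvv}=k\,m_v\,m_{uv}-m_u
\end{equation}
for every vertex $(u,v)$ of the Christoffel tree.
\end{defn}

By induction, $m_w$ is monic of degree $d_w=|w|-1$. The triples
$(m_u,m_v,m_{uv})$ are obtained from $(1,1,1)$ by the Vieta involutions of
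\[
X^2+Y^2+Z^2+(k-3)=kXYZ\,.
\]
Thus $m_w(3)$ is the Markov number of $w$, and $m_w(q+1+q^{-1})$ is its
$q$-Markov number. We index by words rather than by Markov numbers so that
nothing depends on the uniqueness conjecture.

Let $e_1=q+t$ and $e_2=qt$. Let $f\mapsto\widetilde f$ be the involution of the
ring $\Z[e_1,e_2]$ that fixes $e_1$ and sends $e_2$ to $-e_2$. It is the
involution that takes the $(q,t)$-integers to the Lucas polynomials.

\begin{defn}[cf.\ \cite{Ber}]\label{defn: anti}
The \emph{$(q,t)$-Markov polynomial} of $w$ is the homogenized $q$-Markov number
\[
[w]=(qt)^{d_w}\,m_w\!\left(\frac qt+1+\frac tq\right)
=e_2^{d_w}\,m_w\!\left(\frac{e_1^2}{e_2}-1\right).
\]
The \emph{$(q,t)$-anti-Markov polynomial} of $w$ is $\{w\}=\widetilde{[w]}$.
\end{defn}

\begin{conj}[{\cite[Conjecture 12.1]{Ber}}]\label{conj: Bergeron}
For every Christoffel word $w$ of length at least $2$, the polynomial $\{w\}$ is
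Schur positive and its sequence of coefficients in $q,t$ is log-concave.
\end{conj}

A homogeneous symmetric polynomial $f\in\R[q,t]$ of degree $m$ has a unique
expansion
\[
f=\sum_{0\le i\le m/2}f_i\,s_{(m-i,i)}\,,\qquad
s_{(m-i,i)}=\sum_{r=i}^{m-i}q^{m-r}t^r\,.
\]
We call the $f_i$ its \emph{Schur coefficients}, and we set $f_i=0$ for all
other integers $i$.

\begin{defn}\label{defn: SLC}
The polynomial $f$ is \emph{strictly Schur log-concave} if $f_i>0$ and
$f_i^2>f_{i-1}f_{i+1}$ for all $0\le i\le m/2$.
\end{defn}

\begin{thm}\label{thm: main}
Every anti-Markov polynomial is strictly Schur log-concave.
\end{thm}

\begin{cor}\label{cor: conjecture}
Conjecture~\ref{conj: Bergeron} holds. Moreover, the coefficients of $\{w\}$ in
$q,t$ are strictly log-concave.
\end{cor}

\begin{exmp}\label{exmp: small}
The first cases are as follows.
\[
\begin{array}{l|c|l|l}
w & m_w(3) & m_w & \text{Schur coefficients of }\{w\}\\ \hline
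EN & 2 & k-1 & 1,\ 3\\
E^2N & 5 & k^2-k-1 & 1,\ 6,\ 6\\
E^3N & 13 & k^3-k^2-2k+1 & 1,\ 9,\ 24,\ 15\\
E^2NEN & 29 & k^4-2k^3+k-1 & 1,\ 13,\ 62,\ 127,\ 78
\end{array}
\]
The involution is essential, since $[EN]=s_{(2,0)}-s_{(1,1)}$.
\end{exmp}

Theorem~\ref{thm: main} rests on the following general result.

\begin{thm}\label{thm: product}
A product of strictly Schur log-concave polynomials is strictly Schur
log-concave.
\end{thm}

A symmetric polynomial is \emph{$e$-positive} if it has non-negative
coefficients as a polynomial in $e_1,e_2$. In two variables this is also known
as $\gamma$-positivity, and it implies Schur positivity. It fails for
\[
\{E^3N\}=e_1^6+4e_1^4e_2+3e_1^2e_2^2-e_2^3\,,
\]
and our last result shows that this failure is typical.

\begin{thm}\label{thm: elementary}
Let $w$ be a Christoffel word.
\begin{enumerate}
\item The polynomial $\{w\}$ is $e$-positive if and only if $|w|_E$ and $|w|_N$
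differ by at most $1$.
\item All zeros of $\{w\}|_{t=1}$ are real if and only if $|w|\le3$.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{sec: prelims}

Fix degrees $m$ and $n$. For $r\in\Z$, let
\[
R_r=\{(i,j)\in\Z^2 : i+j\le r,\ \ r-n\le i-j\le m-r\}\,.
\]
The Clebsch--Gordan rule states that $s_{(m-i,i)}s_{(n-j,j)}$ is the sum of
$s_{(m+n-r,r)}$ over all $r$ with
\[
0\le r-i-j\le\min(m-2i,\,n-2j)\,.
\]
Hence, if $f$ and $g$ have degrees $m$ and $n$, the Schur coefficients of $h=fg$
are
\begin{equation}\label{eqn: CG}
h_r=\sum_{(i,j)\in R_r}f_i\,g_j\qquad(r\in\Z)\,.
\end{equation}

\begin{defn}
Let $I\in\Z$. A finitely supported function $F:\Z\to\R_{\ge0}$ is
\emph{$I$-centered} if $F(i)=F(I-i)$ for all $i$, and $F(i)\ge F(i+1)$ for all
$i\ge I/2$.
\end{defn}

Equivalently, $F$ is a non-negative linear combination of indicator functions of
finite intervals that are symmetric about $I/2$.

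\begin{obs}\label{obs: centered}
If $f$ is strictly Schur log-concave, then the ratios $f_{i+1}/f_i$ decrease on
the support of $(f_i)$. Hence $i\mapsto f_if_{I-i}$ is $I$-centered for every
$I$.
\end{obs}

It will be convenient to absorb the signs in Definition~\ref{defn: anti}. Set
$n_w(x)=(-1)^{d_w}m_w(-x)$. Then $n_E=n_N=1$ and $n_{EN}=x+1$. Since
$d_{uuv}=d_u+d_{uv}+1$ has the same parity as $d_v$, and likewise for $uvv$, the
recurrence keeps its form:
\begin{equation}\label{eqn: n recurrence}
n_{uuv}=x\,n_u\,n_{uv}-n_v\,,\qquad n_{uvv}=x\,n_v\,n_{uv}-n_u\,.
\end{equation}
If $\zeta_1,\dots,\zeta_{d_w}$ are the complex zeros of $m_w$, counted with
multiplicity, then
\begin{equation}\label{eqn: factorization}
\{w\}=e_2^{d_w}\,n_w\!\left(1+\frac{e_1^2}{e_2}\right)
=\prod_{j=1}^{d_w}\bigl(q^2+(3+\zeta_j)\,qt+t^2\bigr)\,.
\end{equation}

\section{Products of Schur Log-Concave Polynomials}\label{sec: products}

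\subsection{Translating a Centered Polygon}

We start with a lattice inequality in the spirit of Anderson's theorem
\cite{And} on translates of symmetric convex sets.

\begin{lem}\label{lem: translate}
Let $l_1,u_1,l_2,u_2,I,J$ be integers, and suppose that
\[
P=\{(i,j)\in\Z^2 : l_1\le i+j\le u_1,\ \ l_2\le i-j\le u_2\}
\]
is invariant under $(i,j)\mapsto(I-i,J-j)$. Let $F$ be $I$-centered, let $G$ be
$J$-centered, and set $K(i)=\sum_{j:(i,j)\in P}G(j)$. Then
\begin{equation}\label{eqn: translate}
\sum_{P}F(i)G(j)-\sum_{P+(1,0)}F(i)G(j)
=\frac12\sum_{i\in\Z}\bigl(F(i)-F(i+1)\bigr)\bigl(K(i)-K(i+1)\bigr)\,,
\end{equation}
and every summand on the right is non-negative. The same holds for $P+(0,1)$,
with the roles of the two coordinates exchanged.
\end{lem}

\begin{proof}
We first show that $K$ is $I$-centered. By linearity, we may assume that $G$ is
the indicator function of an integer interval $[j_0,j_1]$ with $j_0+j_1=J$. Then
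$K(i)=\max(0,\varphi(i))$, where
\[
\varphi(i)=1+\min(j_1,\,u_1-i,\,i-l_2)-\max(j_0,\,l_1-i,\,i-u_2)\,.
\]
The function $\varphi$ is concave, so $K(i)\ge\min(K(i'),K(i''))$ whenever
$i'\le i\le i''$. The symmetry of $P$ and $G$ gives $K(i)=K(I-i)$. For
$i\ge I/2$, taking $i'=I-i-1$ and $i''=i+1$ yields $K(i)\ge K(i+1)$, as claimed.

The left side of \eqref{eqn: translate} equals $\sum_iK(i)(F(i)-F(i+1))$.
Substituting $I-1-i$ for $i$ shows that it also equals
$-\sum_iK(i+1)(F(i)-F(i+1))$. Averaging the two expressions gives
\eqref{eqn: translate}. The two factors of a summand are both non-negative when
$i\ge I/2$, both non-positive when $i+1\le I/2$, and both zero when
$i=(I-1)/2$. The last assertion follows by exchanging $i$ and $j$.
\end{proof}

\subsection{Proof of the Product Theorem}

We group the terms of $h_r^2-h_{r-1}h_{r+1}$ by the sums of their indices, as
Wang and Yeh \cite{WY} do for triangular arrays.

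\begin{proof}[Proof of Theorem~\ref{thm: product}]
Let $f$ and $g$ be strictly Schur log-concave of degrees $m$ and $n$, and let
$h=fg$. Fix $0\le r\le(m+n)/2$.

Suppose first that $r>\lfloor m/2\rfloor+\lfloor n/2\rfloor$. Then $m$ and $n$
are odd and $r=(m+n)/2$. The point $(\lfloor m/2\rfloor,\lfloor n/2\rfloor)$
lies in $R_r$, so $h_r>0$ by \eqref{eqn: CG}. Since $h_{r+1}=0$, the required
inequality holds.

Otherwise we can write $r=i_0+j_0$ with integers $0\le i_0\le m/2$ and
$0\le j_0\le n/2$. Then $(i_0,j_0)\in R_r$, so again $h_r>0$. For $I,J\in\Z$, set
$F_I(i)=f_if_{I-i}$ and $G_J(j)=g_jg_{J-j}$, and let
\[
P_{I,J}=R_r\cap\bigl((I,J)-R_r\bigr)\,,\qquad
P'_{I,J}=R_{r+1}\cap\bigl((I,J)-R_{r-1}\bigr)\,.
\]
By \eqref{eqn: CG}, we have
\begin{equation}\label{eqn: grouped}
h_r^2-h_{r-1}h_{r+1}
=\sum_{I,J}\Bigl(\sum_{P_{I,J}}F_I(i)G_J(j)-\sum_{P'_{I,J}}F_I(i)G_J(j)\Bigr)\,.
\end{equation}

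Put $\delta=I-J-m+n$. The set $P_{I,J}$ is cut out by
\begin{gather*}
I+J-r\le i+j\le r\,,\\
r-n+\max(0,\delta)\le i-j\le m-r+\min(0,\delta)\,,
\end{gather*}
and the set $P'_{I,J}$ is cut out by
\begin{gather*}
I+J-r+1\le i+j\le r+1\,,\\
r-n+\max(1,\delta-1)\le i-j\le m-r+\min(-1,\delta+1)\,.
\end{gather*}
Comparing these bounds gives
\[
P'_{I,J}\subseteq P_{I,J}+(0,1)\ \text{ if }\delta\ge0\,,\qquad
P'_{I,J}\subseteq P_{I,J}+(1,0)\ \text{ if }\delta\le0\,.
\]
By construction, $P_{I,J}$ is invariant under $(i,j)\mapsto(I-i,J-j)$.
Observation~\ref{obs: centered} and Lemma~\ref{lem: translate} now show that
each term of the outer sum in \eqref{eqn: grouped} is non-negative.

It remains to find a positive term. Take $(I,J)=(2i_0,2j_0)$. Exchanging $f$ and
$g$ if necessary, we may assume that $\delta\le0$. The set $P_{I,J}$ lies on the
line $i+j=r$ and contains $(i_0,j_0)$. In the notation of
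Lemma~\ref{lem: translate}, we therefore have
\[
K(i_0)=g_{j_0}^2>g_{j_0-1}g_{j_0+1}\ge K(i_0+1)\,.
\]
We also have $F_I(i_0)=f_{i_0}^2>f_{i_0-1}f_{i_0+1}=F_I(i_0+1)$. Hence the
summand $i=i_0$ of \eqref{eqn: translate} is positive, and
$h_r^2>h_{r-1}h_{r+1}$.
\end{proof}

We can now test for strict Schur log-concavity one real factor at a time. Let
\[
\mathcal H=\{\alpha+\beta\sqrt{-1} : \alpha>1,\ \
\beta^2<(\alpha-1)(3\alpha+1)\}\subset\C\,.
\]

\begin{cor}\label{cor: criterion}
Let $z_1,\dots,z_d$ be a multiset of points of $\mathcal H$ that is stable under
complex conjugation. Then $\prod_j(q^2+z_j\,qt+t^2)$ is strictly Schur
log-concave.
\end{cor}

\begin{proof}
A real $z\in\mathcal H$ contributes the factor $s_{(2,0)}+(z-1)s_{(1,1)}$, which
is strictly Schur log-concave since $z>1$. A conjugate pair
$\alpha\pm\beta\sqrt{-1}$ contributes the factor
\[
s_{(4,0)}+(2\alpha-1)\,s_{(3,1)}+\bigl((\alpha-1)^2+\beta^2+1\bigr)s_{(2,2)}\,.
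\]
Its Schur coefficients are positive, and
\[
(2\alpha-1)^2-\bigl((\alpha-1)^2+\beta^2+1\bigr)
=(\alpha-1)(3\alpha+1)-\beta^2>0\,.
\]
The result follows from Theorem~\ref{thm: product}.
\end{proof}

\section{Zeros along the Christoffel Tree}\label{sec: zeros}

\subsection{Locating the Zeros}

The next argument is Bowditch's \cite{Bow} mechanism for the growth of traces
along a tree of Markov triples. Trace trees that start from three equal values,
as ours does, were studied in depth by Series, Tan, and Yamashita \cite{STY}.

\begin{lem}\label{lem: disk}
For every Christoffel word $w$, all zeros of $m_w$ lie in the open disk $|k|<2$.
\end{lem}

\begin{proof}
Fix $k\in\C$ with $|k|\ge2$, and evaluate all polynomials at $k$. We claim that
every vertex $(u,v)$ of the Christoffel tree satisfies
\[
1\le|m_u|\le|m_{uv}|\quad\text{and}\quad1\le|m_v|\le|m_{uv}|\,.
\]
This holds at the root because $|k-1|\ge1$. If it holds at $(u,v)$, then
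\eqref{eqn: recurrence} gives
\[
|m_{uuv}|\ge2|m_{uv}|-|m_v|\ge|m_{uv}|\,,
\]
and similarly $|m_{uvv}|\ge|m_{uv}|$. So the claim holds at both children. In
particular, $|m_w(k)|\ge1$ for all $w$.
\end{proof}

\begin{exmp}\label{exmp: Fibonacci}
The polynomials $V_j=m_{E^jN}$ satisfy $V_0=1$, $V_1=k-1$, and
$V_{j+1}=kV_j-V_{j-1}$. Hence
\[
V_j(2\cos\theta)=\frac{\cos\bigl((2j+1)\theta/2\bigr)}{\cos(\theta/2)}\,,
\]
and the zeros of $V_j$ are $2\cos\frac{(2i-1)\pi}{2j+1}$ for $1\le i\le j$. These
accumulate at both $2$ and $-2$, so no smaller disk works in
Lemma~\ref{lem: disk}.
\end{exmp}

\subsection{Proof of the Conjecture}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\zeta$ be a zero of $m_w$, and write $3+\zeta=\alpha+\beta\sqrt{-1}$. By
Lemma~\ref{lem: disk}, we have $(\alpha-3)^2+\beta^2<4$. Thus $\alpha>1$ and
\[
\beta^2<(\alpha-1)(5-\alpha)<(\alpha-1)(3\alpha+1)\,.
\]
So $3+\zeta\in\mathcal H$, and Corollary~\ref{cor: criterion} applies to the
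factorization \eqref{eqn: factorization}.
\end{proof}

\begin{rem}
The circle $|z-3|=2$ is the osculating circle of the boundary of $\mathcal H$ at
$z=1$. The disk used above is therefore the largest disk in $\mathcal H$ with
$1$ on its boundary.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor: conjecture}]
Schur positivity is part of Theorem~\ref{thm: main}. Let $d=d_w$, and let
$f_0,\dots,f_d$ be the Schur coefficients of $\{w\}$. The coefficient of
$q^{2d-i}t^i$ is $a_i=f_0+\dots+f_i$ for $0\le i\le d$, and $a_{2d-i}=a_i$. For
$1\le i<d$, we have
\[
a_i^2-a_{i-1}a_{i+1}=f_ia_i-f_{i+1}a_{i-1}
=f_if_0+\sum_{j=1}^{i}(f_if_j-f_{i+1}f_{j-1})>0\,,
\]
because $f_j/f_{j-1}\ge f_{i+1}/f_i$ for $j\le i$. At $i=d$, the inequality
follows from $a_{d+1}=a_{d-1}<a_d$. The remaining cases follow by symmetry.
\end{proof}

\section{Positivity in the Elementary Basis}\label{sec: elementary}

By \eqref{eqn: factorization}, the polynomial $\{w\}$ is $e$-positive exactly
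when $n_w(1+y)$ has non-negative coefficients in $y$. This is impossible if
$n_w$ has a real zero larger than $1$. We find such a zero by realizing $n_w$ as
a trace and computing a winding number.

\subsection{A Path of Matrices}

For $A\in\SL_2(\R)$ and a word $w$, let $w(A)$ be the product obtained by
replacing each $E$ by $A$ and each $N$ by the transpose $A^{\mathsf T}$. For
$\frac12\le c\le1$, define
\[
A_c=\begin{pmatrix}c&\lambda\\-(1-c^2)/\lambda&c\end{pmatrix},\qquad
\text{where }\lambda>0\text{ and }\lambda^2=(1+c)\bigl(c+\sqrt{2c-1}\bigr)\,.
\]
This is a continuous path in $\SL_2(\R)$. Writing
\[
O_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\qquad\text{and}\qquad
U_\mu=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},
\]
its endpoints are $A_{1/2}=O_{\pi/3}$ and $A_1=U_2$.

\begin{lem}\label{lem: trace}
For every Christoffel word $w$, we have $\tr w(A_c)=2c\,n_w(2c)$.
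\end{lem}

\begin{proof}
The claim is clear for $E$ and $N$. Since $c^2-(2c-1)=(1-c)^2$, we have
$(1-c^2)^2/\lambda^2=(1+c)(c-\sqrt{2c-1})$. Therefore
\[
\tr\bigl(A_cA_c^{\mathsf T}\bigr)=2c^2+2c(1+c)=2c\,(2c+1)\,,
\]
which is the claim for $EN$. For $X,Y\in\SL_2(\R)$, the Cayley--Hamilton theorem
gives
\[
\tr(X^2Y)=\tr X\,\tr(XY)-\tr Y\,,\qquad\tr(XY^2)=\tr Y\,\tr(XY)-\tr X\,.
\]
By \eqref{eqn: n recurrence}, the polynomials $x\,n_w(x)$ satisfy the same
recurrences. The claim follows by induction on the Christoffel tree.
\end{proof}

\begin{lem}\label{lem: real zero}
If $|w|_E$ and $|w|_N$ differ by at least $2$, then $n_w$ has a zero in the open
interval $(1,2)$.
\end{lem}

\begin{proof}
Let $\ell=|w|_E-|w|_N$. Consider the loop in $\SL_2(\R)$, based at the identity,
that follows $O_\theta$ from $\theta=0$ to $\pi/3$, then $A_c$ from $c=\frac12$
to $1$, and then $U_\mu$ from $\mu=2$ to $0$. Every matrix $A$ on this loop has
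positive trace, so for $0\le s\le1$ we have
\[
\det\bigl((1-s)A+s\,\mathrm{Id}\bigr)=(1-s)^2+s(1-s)\tr A+s^2>0\,.
\]
Rescaling these matrices to determinant $1$ contracts the loop in $\SL_2(\R)$.

For $M\in\SL_2(\R)$, let $\omega(M)=\tr M+(M_{12}-M_{21})\sqrt{-1}$. This never
vanishes, since
\[
|\omega(M)|^2=(M_{11}-M_{22})^2+(M_{12}+M_{21})^2+4\,.
\]
Hence $\omega(w(A))$ has winding number zero about the origin as $A$ traverses
the loop.

On the first segment, $w(O_\theta)=O_{\ell\theta}$, so the argument of
$\omega(w(A))$ changes by $\ell\pi/3$. On the third segment, $w(U_\mu)$ is a
product of non-negative matrices with unit diagonals, so its trace is at least
$2$. Suppose that $\tr w(A_c)$ does not vanish on $[\frac12,1]$. Then it is
positive there, by continuity from $c=1$. So $\omega(w(A))$ stays in the open
right half-plane along the last two segments, and it ends at the point $2$. Its
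argument thus changes by less than $\pi/2$ in absolute value along these
segments. Since the total change is zero, we get $|\ell|\pi/3<\pi/2$,
contradicting $|\ell|\ge2$.

Therefore $\tr w(A_c)=0$ for some $c\in[\frac12,1]$. The trace is at least $2$
at $c=1$, and it equals $2\cos(\ell\pi/3)\ne0$ at $c=\frac12$. So $2c\in(1,2)$,
and $n_w(2c)=0$ by Lemma~\ref{lem: trace}.
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm: elementary}]
By \eqref{eqn: factorization}, a zero $x$ of $n_w$ contributes the factor
$q^2+(3-x)q+1$ to $\{w\}|_{t=1}$. This factor has a non-real zero if $x$ is
non-real or if $1<x<2$, and it has two real zeros if $x\le1$. Hence, when the
letter counts differ by at least $2$, Lemma~\ref{lem: real zero} shows that
$\{w\}$ is neither $e$-positive nor real-rooted. All such words have length at
least $4$.

The remaining Christoffel words are $EN$ and the words $E(EN)^j$ and $(EN)^jN$
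for $j\ge0$. The polynomial $\{EN\}=e_1^2+2e_2$ is $e$-positive and real-rooted.
Set $T=x(x+1)$. By \eqref{eqn: n recurrence}, the words $E(EN)^j$ and $(EN)^jN$
have the same polynomial $n_w=p_j$, where
\[
p_0=1\,,\qquad p_1=T-1\,,\qquad p_{j+1}=Tp_j-p_{j-1}\,.
\]
Under $x=1+y$, we have $T-2=3y+y^2$. The relations
\[
p_1-p_0=T-2\,,\qquad p_{j+1}-p_j=(p_j-p_{j-1})+(T-2)\,p_j
\]
show by induction that $p_j$ and $p_{j+1}-p_j$ have non-negative coefficients in
$y$. This proves (1).

For (2), note that $p_0$ has no zeros and that the zeros $(-1\pm\sqrt5)/2$ of
$p_1$ are real and less than $1$. In general, $p_j=V_j(T)$ with $V_j$ as in
Example~\ref{exmp: Fibonacci}. For $j\ge2$, the smallest zero of $V_j$ is
\[
-2\cos\frac{2\pi}{2j+1}\le-2\cos\frac{2\pi}{5}<-\frac14\,.
\]
Since $x(x+1)\ge-\frac14$ for real $x$, the polynomial $p_j$ has a non-real
zero.
\end{proof}

\section{Further Directions}\label{sec: further}

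The coefficients $a_i$ of a real-rooted polynomial of degree $2d$ satisfy
Newton's inequalities, which say that $a_i/\binom{2d}{i}$ is log-concave. By
Theorem~\ref{thm: elementary}, this argument covers only the Markov numbers
$1$, $2$, and $5$. Nevertheless, Newton's inequalities hold for all the
polynomials in Example~\ref{exmp: small}. We do not know whether they hold for
every anti-Markov polynomial. They cannot be checked one factor at a time,
because the quadratic factor produced by Lemma~\ref{lem: real zero} violates
them.

Evans, Veselov, and Winn \cite{EVW} conjecture a log-concavity property for a
different deformation, the three-variable Markov polynomials. Our results do not
settle that conjecture. It concerns the coefficients along lines in a Newton
polygon, and the zeros of the corresponding one-variable polynomials can
approach the positive real axis. For instance, $1+2v+\dots+nv^{n-1}$ occurs for
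the slope $1/n$, so a criterion like Corollary~\ref{cor: criterion} does not
apply there.

\end{document}
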